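\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Information Design with an Obedience Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Smolin and Yamashita on information design in smooth games. Their certification theorem follows from one chain of inequalities, and their characterization of optimal information in symmetric linear-quadratic games requires no duality. Summed over players, obedience confines equilibrium actions to a sphere. With common values, projection onto a ball then yields targeted disclosure. With interdependent values, the Cauchy--Schwarz inequality yields the unique optimality of linear disclosure, under weaker assumptions than the original ones.
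\end{abstract}

\section{Introduction}

A platform or a regulator that informs strategic players can choose among all joint distributions of signals and states. Why are the best policies so simple? Why is it enough to tell some players everything and the others nothing? Why, when each player has his own shock, must recommendations be linear and free of noise? We trace the answers to a single quadratic identity.

\citet{SY}, henceforth SY, prove that an equilibrium outcome is optimal if a suitable contract would lead a fully informed agent to choose it (Theorem~\ref{thm:cert}). By constructing such contracts, they establish the optimality of targeted disclosure (Theorem~\ref{thm:target}) and Gaussian coupling (Theorem~\ref{thm:coupling}), and the unique optimality of linear disclosure (Theorem~\ref{thm:linear}). We prove all four results from first principles, keeping their numbering.

Our proof of Theorem~\ref{thm:cert} dispenses with the multiplier on the prior and the separate weak-duality lemma. It is nevertheless the standard argument, and we claim no new idea for it. We make explicit an integrability requirement that the original proof also uses, and we show that the theorem is false without it.

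The substantive simplification is in the characterization of optimal information, where most of the original work lies. Multiplying each player's first-order condition by his action and summing gives one equation, which we call the \emph{obedience budget}. We maximize the designer's payoff subject to this equation directly.

With a common value (Section~\ref{sec:common}), the budget keeps the average action in a ball, and the designer wants the point of the ball nearest to a fixed target. This observation replaces the three certificates and four semidefiniteness subcases in SY.

With interdependent values (Section~\ref{sec:inter}), the designer splits the budget between the average action and the deviations from it. Cauchy--Schwarz shows that each share is best spent on a multiple of the matching component of the state, and strict concavity singles out the best split. Existence, linearity, symmetry, and uniqueness follow together. By comparison, SY use the certification theorem, its extension to all optima, a conjectured contract, a definiteness lemma, a four-case sign analysis of a cubic, and the envelope theorem. We need none of these, and we drop one of their genericity conditions.

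\paragraph{Related Literature}
The four theorems and the information structures in them are due to SY. The argument for Theorem~\ref{thm:cert} is weak duality for linear programs \citep{AN}, which \citet{Kol} applied to persuasion.

The moment restrictions in Lemma~\ref{lem:budget}, and their sufficiency for Gaussian outcomes, go back to \citet{BM}; SY use the same sufficiency step. \citet{BHM} separate common and idiosyncratic components and show that noise-free signals are extremal in a symmetric Gaussian model. \citet{BDH} describe symmetric Gaussian mechanisms through their covariances. Two other papers are especially close. \citet{MU23} characterize optimal information in general linear-quadratic-Gaussian games by strong duality for semidefinite programs. \citet{MU24} obtain targeted disclosure for a continuum of players by bounding equilibrium moments, and Section~\ref{sec:common} is a geometric, finite-player version of that approach.

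The optimization technique in Section~\ref{sec:inter} is also classical. Quadratic functions on a sphere were studied by \citet{FG}, and passing to squared coordinates to obtain a concave problem is the ``hidden convexity'' of \citet{BT}; see also \citet{CD}. Our contribution is to put the design problem in this form, working with the random actions themselves. As a result, asymmetric and non-Gaussian information structures need no separate treatment.

\section{Design Problem}

\paragraph{Payoffs}
Players $i=1,\dots,N$ choose actions $a_i\in\R$. The state $\omega$ lies in a Polish space and has prior $\mu_0$. The designer receives $v(a,\omega)$. Player $i$ receives $u_i(a,\omega)$, which is concave and continuously differentiable in $a_i$. Write $\dot u_i\triangleq\partial u_i/\partial a_i$ and $\dot u\triangleq(\dot u_1,\dots,\dot u_N)$.

\paragraph{Information}
An information structure specifies the distribution of private signals $s_1,\dots,s_N$ in each state. The designer selects an information structure and a Bayes Nash equilibrium, which together induce an \emph{outcome} $\pi$, the joint distribution of $(a,\omega)$. As in SY, expected payoffs are defined only when payoffs are integrable, so we consider only such outcomes.

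\paragraph{Equilibrium}
In equilibrium, the first-order condition $\E[\dot u_i\mid s_i,a_i]=0$ holds.\footnote{SY restrict attention to ``admissible'' equilibria, in which difference quotients are dominated, so that one can differentiate under the expectation. This is automatic in the quadratic games below.} Averaging over signals gives
\begin{equation}\label{eq:obey}
\E_\pi[\dot u_i\mid a_i]=0\qquad\text{for all }i.
\end{equation}
Conversely, by concavity, any pure strategy profile with $\E[\dot u_i\mid s_i]=0$ for all $i$ is an equilibrium. Taking $s_i=a_i$ shows that every $\pi$ that has state marginal $\mu_0$ and satisfies \eqref{eq:obey} is an equilibrium outcome. Such a $\pi$ is \emph{implementable by information}. The value of the design problem, $V^P$, is the supremum of $\E_\pi[v]$ over these outcomes.

\section{Solution Method}\label{sec:method}

\paragraph{Certificates}
A \emph{contract} $\lambda$ is a profile of measurable functions $\lambda_i:\R\to\R$. Define
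\[
w_\lambda(a,\omega)\triangleq v(a,\omega)-\sum_i\lambda_i(a_i)\dot u_i(a,\omega),
\qquad
D(\lambda)\triangleq\E\Big[\sup_a w_\lambda(a,\omega)\Big].
\]
The contracting problem is $V^D\triangleq\inf_\lambda D(\lambda)$. Contract $\lambda$ \emph{implements $\pi$ by incentives} if, $\pi$-almost surely, $a$ maximizes $w_\lambda(\cdot,\omega)$.

In Theorem~\ref{thm:cert}, the two problems range over outcomes and contracts for which the terms $\lambda_i(a_i)\dot u_i$ are integrable. Any classes of outcomes and contracts with this property are allowed. Conditioning the $i$th term on $a_i$ and using \eqref{eq:obey} then gives
\begin{equation}\label{eq:same}
\E_\pi[w_\lambda]=\E_\pi[v].
\end{equation}
SY's proof also rests on \eqref{eq:same}, so the proof below applies wherever theirs does. The Appendix shows that the integrability requirement cannot be omitted.

\begin{theorem}[Dual Certification]\label{thm:cert}
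Suppose that $\pi$ is implementable by information and that $\lambda$ implements it by incentives. Then $\pi$ attains $V^P$, $\lambda$ attains $V^D$, and $V^P=V^D$.
\end{theorem}

\begin{proof}
For any $\pi'$ implementable by information and any contract $\lambda'$, \eqref{eq:same} gives
\[
\E_{\pi'}[v]=\E_{\pi'}[w_\lambda]\le D(\lambda)=\E_\pi[w_\lambda]=\E_\pi[v]=\E_\pi[w_{\lambda'}]\le D(\lambda').\qedhere
\]
\end{proof}

\paragraph{Obedience Budget}
The remaining proofs use no contracts. Like SY, we state the remaining theorems for \emph{normalized} linear-quadratic games. In these games, $\E[\omega]=0$, each $u_i$ vanishes at $a_i=0$, and
\[
\dot u=P\omega+Qa
\]
for some matrix $P$ and some negative definite matrix $Q$. Thus $u_i=a_i\dot u_i+\frac12|Q_{ii}|a_i^2$.

\begin{lemma}[Obedience Budget]\label{lem:budget}
(i) In every equilibrium, $a$ is square-integrable, $\E[a]=0$, and
\begin{equation}\label{eq:budget}
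\E[a\cdot\dot u]=0.
\end{equation}
(ii) Suppose that $(a,\omega)$ is jointly normal with mean zero, that \eqref{eq:budget} holds, and that the distribution of $(a_i,\dot u_i)$ is the same for all $i$. Then following the recommendations $s_i=a_i$ is an equilibrium.
\end{lemma}

\begin{proof}
(i) By \eqref{eq:obey}, $\E[u_i\mid a_i]=\frac12|Q_{ii}|a_i^2$. Since $u_i$ is integrable, so is $a_i^2$, and $a_i\dot u_i=u_i-\frac12|Q_{ii}|a_i^2$ has mean zero. Also, $Q\,\E[a]=\E[\dot u]=0$.

(ii) The $N$ terms $\E[a_i\dot u_i]$ are equal and sum to zero. Thus $a_i$ and $\dot u_i$ are jointly normal and uncorrelated, hence independent, and $\E[\dot u_i\mid a_i]=\E[\dot u_i]=0$.
\end{proof}

\section{Linear-Quadratic Games: Common Value}\label{sec:common}

Let $\omega\in\R$ have any prior with mean zero and finite variance.\footnote{With infinite variance, the informed players' payoffs under targeted disclosure are not integrable, so only the claims about no disclosure have content. These concern $\beta\le0$, and in that case the first halves of \eqref{eq:loss} and \eqref{eq:ball} still give $\E[v]\le0$.} Write $\bar a\triangleq\frac1N\sum_i a_i$ and $\check a\triangleq\frac1N\sum_i a_i^2$. Payoffs are given by
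\[
\dot u_i=\omega+q^oa_i+q^c\bar a,
\qquad
v=(h\omega+b)\bar a+p^o\check a+p^c\bar a^2,
\]
where $q^o<0$, $q^o+q^c<0$, and $p^cq^o>p^oq^c$. Define
\[
\phi\triangleq\frac{-1}{q^o+q^c}>0,\qquad
\kappa\triangleq\frac{p^cq^o-p^oq^c}{-q^o}>0,\qquad
\beta\triangleq\frac{p^o-hq^o}{2(p^cq^o-p^oq^c)},
\]
and let $\|y\|^2\triangleq\E[y^2]$.

The budget \eqref{eq:budget} reads $\E[\omega\bar a+q^o\check a+q^c\bar a^2]=0$. We use it twice. First, eliminating $\E[\check a]$ from the objective and recalling that $\E[\bar a]=0$, we obtain
\begin{equation}\label{eq:loss}
\E[v]=\kappa\,\E[2\beta\omega\bar a-\bar a^2]
=\kappa\big(\|\beta\omega\|^2-\|\bar a-\beta\omega\|^2\big).
\end{equation}
Second, because $\check a\ge\bar a^2$ and $q^o<0$,
\begin{equation}\label{eq:ball}
\E[\bar a^2]\le\phi\,\E[\omega\bar a],
\qquad\text{that is,}\qquad
\|\bar a-\tfrac{\phi}{2}\omega\|\le\tfrac{\phi}{2}\|\omega\|.
\end{equation}
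The designer therefore wants $\bar a$ close to $\beta\omega$, while $\bar a$ must lie in the ball whose diameter joins $0$ to $\phi\omega$. The target is on the line through this diameter. By the triangle inequality, the nearest point of the ball is $\hat\beta\omega$, where $\hat\beta$ is the point of $[0,\phi]$ nearest to $\beta$. Hence
\begin{equation}\label{eq:test}
\text{any equilibrium with }\bar a=\hat\beta\omega\text{ is optimal.}
\end{equation}

\begin{definition}[Targeted Disclosure]
Under $k$-targeted disclosure, $k$ players observe $\omega$ and the rest observe nothing. The cases $k=0$ and $k=N$ are no disclosure and full disclosure.
\end{definition}

\begin{theorem}[Optimality of Targeted Disclosure]\label{thm:target}
Let
\[
k^*\triangleq\frac{q^o(hq^o-p^o)}{q^o(2p^c-hq^c)-p^oq^c}\,N.
\]
When $k^*\in\{0,1,\dots,N\}$, $k^*$-targeted disclosure is optimal. When $k^*$ is undefined or lies outside $[0,N]$, one of the following holds:
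\begin{enumerate}
\item[(i)] $p^o<hq^o$, and no disclosure is optimal;
\item[(ii)] $(hq^o-p^o)(q^o+q^c)>2(p^cq^o-p^oq^c)$, and full disclosure is optimal.
\end{enumerate}
\end{theorem}

\begin{proof}
Under $k$-targeted disclosure, let the informed play $-N\omega/(q^ck+q^oN)$ and the uninformed play $0$. This is an equilibrium, since $\dot u_i=0$ for the former and $\E[\dot u_i]=0$ for the latter. Its average action is $\beta_k\omega$, where $\beta_k\triangleq-k/(q^ck+q^oN)$.

As $k$ runs over the real interval $[0,N]$, $\beta_k$ increases continuously and strictly from $0$ to $\phi$. The equation $\beta_k=\beta$ is equivalent to $k(1+q^c\beta)=-q^o\beta N$. The latter has the unique solution $k^*$ if $k^*$ is defined, and no solution otherwise.

Thus, if $k^*\in[0,N]$, then $\hat\beta=\beta=\beta_{k^*}$. Otherwise, either $\beta<0$ and $\hat\beta=\beta_0$, or $\beta>\phi$ and $\hat\beta=\beta_N$. The inequalities $\beta<0$ and $\beta>\phi$ are those in (i) and (ii). All three claims now follow from \eqref{eq:test}.
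\end{proof}

\begin{definition}[Gaussian Coupling]
For $N\ge2$, a $(\beta,\sigma^2)$-Gaussian coupling sends $s_i=\beta\omega+\varepsilon_i-\frac1{N-1}\sum_{j\ne i}\varepsilon_j$, where the $\varepsilon_i\sim\mathcal N(0,\sigma^2)$ are independent of one another and of $\omega$.
\end{definition}

\begin{theorem}[Optimality of Gaussian Coupling]\label{thm:coupling}
Let $N\ge2$, $\omega\sim\mathcal N(0,\sigma_\omega^2)$, and $k^*\in(0,N)$. With $\beta$ as above and
\[
\sigma^2=\frac{N-1}{N}\,\frac{\beta(1+(q^o+q^c)\beta)}{-q^o}\,\sigma_\omega^2,
\]
the $(\beta,\sigma^2)$-Gaussian coupling is optimal, with equilibrium actions $a_i=s_i$.
\end{theorem}

\begin{proof}
Here $\beta=\beta_{k^*}\in(0,\phi)$, so $\sigma^2>0$. Set $a_i=s_i$. The noises $a_i-\beta\omega$ sum to zero and each has variance $N\sigma^2/(N-1)$. Hence $\bar a=\beta\omega$ and
\[
\E[a_i\dot u_i]=\beta\big(1+(q^o+q^c)\beta\big)\sigma_\omega^2+q^o\frac{N\sigma^2}{N-1}=0.
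\]
This is an equilibrium by Lemma~\ref{lem:budget}(ii), and it is optimal by \eqref{eq:test}.
\end{proof}

\section{Linear-Quadratic Games: Interdependent Values}\label{sec:inter}

Let $N\ge2$.\footnote{For a single player, delete the component $\ell=2$ throughout this section.} Write $M(y^o,y^c)$ for the $N\times N$ matrix with $y^o$ on the diagonal and $y^c$ elsewhere. The state is $\omega\sim\mathcal N(0,M(1,\rho))$, with $-1/(N-1)<\rho<1$. Payoffs are given by
\[
\dot u=P\omega+Qa,
\qquad
v=b\sum_i a_i+\omega^T\tilde Pa+a^T\tilde Qa,
\]
where $P=M(p^o,p^c)$, $Q=M(q^o,q^c)$, $\tilde P=M(\tilde p^o,\tilde p^c)$, and $\tilde Q=M(\tilde q^o,\tilde q^c)$. These parameters are unrelated to those of Section~\ref{sec:common}.

Every vector $a\in\R^N$ is the sum of two orthogonal components: the common part $a^{(1)}\triangleq(\bar a,\dots,\bar a)$ and the idiosyncratic part $a^{(2)}\triangleq a-a^{(1)}$. The matrix $M(y^o,y^c)$ multiplies the first by $y_1\triangleq y^o+(N-1)y^c$ and the second by $y_2\triangleq y^o-y^c$. This defines the eigenvalues $p_\ell,q_\ell,\tilde p_\ell,\tilde q_\ell$ for $\ell=1,2$. We assume
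\begin{equation}\label{eq:assume}
P\ne0,\qquad q_\ell<0,\qquad q_\ell\tilde p_\ell\ne\tilde q_\ell p_\ell\qquad(\ell=1,2).
\end{equation}
SY impose \eqref{eq:assume} together with $p^o>|p^c|$ and $q^o\tilde q^c\ne q^c\tilde q^o$, which we do not need.

Set $d_\ell\triangleq-\tilde q_\ell/q_\ell$ and $c_\ell\triangleq\tilde p_\ell+d_\ell p_\ell$. The last condition in \eqref{eq:assume} says that $c_\ell\ne0$. For $x>\underline x\triangleq\max\{d_1,d_2\}$, define, as in SY,
\begin{align*}
R(x)&\triangleq-\tfrac12(\tilde Q+xQ)^{-1}(\tilde P+xP),\\
W(x)&\triangleq-\tfrac14\,\E\big[\omega^T(\tilde P+xP)(\tilde Q+xQ)^{-1}(\tilde P+xP)\omega\big].
\end{align*}
These two functions serve only to state the solution in its original form.

\begin{definition}[Linear Disclosure]
For an $N\times N$ matrix $R$, the $R$-linear disclosure sends $s_i=(R\omega)_i$.
\end{definition}

\begin{theorem}[Optimality of Linear Disclosure]\label{thm:linear}
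The function $W$ has a unique minimizer $x^*$ on $(\underline x,\infty)$. The $R(x^*)$-linear disclosure is optimal, with equilibrium actions $a_i=s_i$, and no other outcome is optimal.
\end{theorem}

\begin{proof}
\emph{Step 1: The budget is a sphere.} For random vectors $y$ and $y'$, put
\[
\langle y,y'\rangle_\ell\triangleq\frac{\E[y^{(\ell)}\cdot y'^{(\ell)}]}{4|q_\ell|},
\qquad
\|y\|_\ell^2\triangleq\langle y,y\rangle_\ell,
\qquad
m_\ell\triangleq\|\omega\|_\ell.
\]
Both $m_\ell$ are positive because $M(1,\rho)$ is positive definite. Take any equilibrium and change variables to $z\triangleq-2Qa-P\omega$. Then
\[
a^{(\ell)}=\frac{p_\ell\omega^{(\ell)}+z^{(\ell)}}{2|q_\ell|},
\qquad
\dot u^{(\ell)}=\frac{p_\ell\omega^{(\ell)}-z^{(\ell)}}{2},
\]
so $a\cdot\dot u$ is a difference of squares. With $t_\ell\triangleq\|z\|_\ell^2$, the budget \eqref{eq:budget} is equivalent to
\begin{equation}\label{eq:sphere}
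t_1+t_2=B,\qquad\text{where }B\triangleq p_1^2m_1^2+p_2^2m_2^2>0.
\end{equation}

\emph{Step 2: The best use of the budget.} Since $\E[a]=0$,
\begin{align*}
\E[v]&=\sum_\ell\Big(2\tilde p_\ell\langle\omega,p_\ell\omega+z\rangle_\ell+d_\ell\|p_\ell\omega+z\|_\ell^2\Big)\\
&=C+\sum_\ell\big(2c_\ell\langle\omega,z\rangle_\ell+d_\ell t_\ell\big),
\end{align*}
where the constant $C$ does not depend on $z$. By Cauchy--Schwarz,
\begin{equation}\label{eq:bound}
\E[v]\le F(t)\triangleq C+\sum_\ell\big(2|c_\ell|m_\ell\sqrt{t_\ell}+d_\ell t_\ell\big),
\end{equation}
with equality if and only if, almost surely,
\begin{equation}\label{eq:align}
z^{(\ell)}=\sgn(c_\ell)\frac{\sqrt{t_\ell}}{m_\ell}\,\omega^{(\ell)}\qquad(\ell=1,2).
\end{equation}
The function $F$ is continuous and strictly concave, so it has a unique maximizer $t^*$ on the segment of $t\ge0$ satisfying \eqref{eq:sphere}. Thus every equilibrium yields at most $F(t^*)$, and only the action rule given by \eqref{eq:align} with $t=t^*$ can yield that much.

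That rule multiplies each component of $\omega$ by a scalar, so it is $a=R^*\omega$ for a matrix $R^*$ of the form $M(\cdot,\cdot)$. It is jointly normal with $\omega$, has mean zero, treats the players symmetrically, and satisfies \eqref{eq:sphere}. By Lemma~\ref{lem:budget}(ii), it is an equilibrium under $R^*$-linear disclosure. It yields $F(t^*)$ and is therefore the unique optimal outcome.

\emph{Step 3: The coefficients.} The square root has infinite slope at zero, so $t^*$ is interior and the two marginal returns are equal. Call their common value $x^*$:
\begin{equation}\label{eq:return}
x^*=d_\ell+\frac{|c_\ell|m_\ell}{\sqrt{t^*_\ell}}\qquad(\ell=1,2).
\end{equation}
In particular, $x^*>\underline x$, and the coefficient in \eqref{eq:align} equals $c_\ell/(x^*-d_\ell)$. Now observe that
\[
\tilde p_\ell+xp_\ell=c_\ell+(x-d_\ell)p_\ell,
\qquad
\tilde q_\ell+xq_\ell=-|q_\ell|(x-d_\ell).
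\]
Hence $R(x^*)$ and $R^*$ both multiply component $\ell$ by $\big(p_\ell+c_\ell/(x^*-d_\ell)\big)/(2|q_\ell|)$, and they coincide. The same identities give
\[
W(x)=\sum_\ell m_\ell^2\,\frac{(c_\ell+(x-d_\ell)p_\ell)^2}{x-d_\ell},
\qquad
W'(x)=B-\sum_\ell\frac{c_\ell^2m_\ell^2}{(x-d_\ell)^2}.
\]
The derivative is strictly increasing on $(\underline x,\infty)$, and $W'(x^*)=B-t_1^*-t_2^*=0$ by \eqref{eq:return}. So $x^*$ is the unique minimizer of $W$.
\end{proof}

\section{Extensions}

\paragraph{Knife-Edge Parameters}
Suppose that only $q_1,q_2<0$ is assumed in Section~\ref{sec:inter}. The bound \eqref{eq:bound} still holds, and $F$ still has a maximizer $t^*$. The rule \eqref{eq:align} at $t^*$, with either sign chosen when $c_\ell=0$, is an equilibrium that attains the bound. Some linear disclosure is therefore optimal without any genericity condition. If $c_\ell=0$ and $t_\ell^*>0$, the two signs give distinct optimal outcomes.

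\section{Conclusion}

In the symmetric linear-quadratic games considered here, one aggregate consequence of obedience is enough to identify optimal information. With a common value, it limits how closely the average action can track the designer's target. With interdependent values, it gives the designer a fixed budget to divide between two uses with diminishing returns. The parameter $x^*$ of SY's certificate is the marginal return on that budget.

\appendix
\section{Appendix}
\subsection{Formalism Omitted in Section~\ref{sec:method}}

\paragraph{The Role of Integrability}
Theorem~\ref{thm:cert} fails if arbitrary measurable contracts may be paired with arbitrary equilibrium outcomes. The following example combines the two-envelope paradox \citep{Nal} with the overlapping partitions of \citet{Rub}.

Let $N=2$, and let $\omega=n$ with probability $2^{-n-1}$ for $n=0,1,2,\dots$. Set
\[
u_i=-\tfrac12(a_i-\omega)^2,\qquad
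v=\sum_{i=1}^2 2^{a_i}(a_i-\omega),\qquad
\lambda_i(a_i)=-2^{a_i}.
\]
Then $w_\lambda\equiv0$, so $\lambda$ implements every outcome by incentives. This includes the full-disclosure equilibrium $a_i=\omega$, which gives the designer $0$.

Now let player 1 learn the cell of the partition $\{0,1\},\{2,3\},\dots$ that contains the state, and let player 2 learn the cell of $\{0\},\{1,2\},\{3,4\},\dots$. A player chooses $n+\frac13$ on a cell $\{n,n+1\}$, and $0$ on the cell $\{0\}$. In each state $n\ge1$, the two actions are $n-\frac23$ and $n+\frac13$, so
\[
v=-\tfrac23\,2^{n-2/3}+\tfrac13\,2^{n+1/3}=0.
\]
In state $0$, $v=2^{1/3}/3$. All realized payoffs are bounded, and the designer expects $2^{1/3}/6>0$. Full disclosure is therefore not optimal.

Identity \eqref{eq:same} fails for the second outcome because each term $\lambda_i(a_i)\dot u_i$ has absolute value $2^{n+1/3}/3$ in state $n\ge1$ and so is not integrable. Theorems~\ref{thm:target}--\ref{thm:linear} are unaffected, since Lemma~\ref{lem:budget} derives the integrability they need from that of equilibrium payoffs.

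\end{document}
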